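\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the small noise approximation\\ for Muller's ratchet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Fleming--Viot diffusion for Muller's ratchet with population size $\nu$,
started in its Poisson profile. Heinzel, Pfaffelhuber and Wakolbinger determined the
expected product of two generating functions of the profile up to $\mathcal O(1/\nu^2)$.
We give a short proof of their theorem, including the stability of the error under
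derivatives and limits. After multiplying the profile by a bounded random weight, its
$n$th moments obey a closed linear equation for each $n$. We iterate this equation once,
and remove the weight by taking fourth differences in $n$.
\end{abstract}

\section{Introduction and main results}

In a finite population without recombination or back mutation, the class of individuals
with the fewest deleterious mutations can die out by chance, and it is then lost for good.
This mechanism goes back to Muller \cite{Muller}, and each such loss is called a click of
his ratchet. No formula for the click rate is known. Recently, Heinzel, Pfaffelhuber and
Wakolbinger \cite{HPW} computed the first order effect of a large but finite population
size on the type frequencies. This note gives a simpler proof of their result.

\subsection{The Fleming--Viot model}

Fix a selection coefficient $\alpha>0$, a mutation rate $\lambda>0$ and a population size
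$\nu>0$, and put $\theta:=\lambda/\alpha$. For a probability vector $x$ on $\mathbb N_0$, let
\[
 m_1(x):=\sum_{k\ge0}kx_k,\qquad g_\xi(x):=\sum_{k\ge0}x_ke^{-\xi k}.
\]
The frequency $X_k$ of individuals with $k=0,1,2,\dots$ mutations follows
\begin{equation}\label{sde}
 dX_k=\big(\alpha(m_1(X)-k)X_k+\lambda(X_{k-1}-X_k)\big)\,dt
      +\sum_{\ell\ne k}\sqrt{\tfrac1\nu X_kX_\ell}\;dW_{k\ell}.
\end{equation}
Here $X_{-1}:=0$, the $W_{k\ell}$ with $k>\ell$ are independent Brownian motions, and
$W_{\ell k}=-W_{k\ell}$. A solution takes values in the probability vectors, has continuous
coordinates, and satisfies $\int_0^tm_1(X(s))\,ds<\infty$ for all $t$, so that the drift is
defined. For $X(0)=\mathrm{Poi}(\theta)$ there is a unique weak solution
\cite[Theorem~1]{PSW}. Our argument applies to any solution and does not use uniqueness.

\subsection{Earlier approaches}

Haigh \cite{Haigh} identified $\mathrm{Poi}(\theta)$ as the equilibrium of the infinite
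population. Heuristic approximations of the click rate are developed in
\cite{SCS,EPW,NS}, among others, and \cite{AP} shows that clicks occur almost surely.
A basic obstacle is that the moment equations of \eqref{sde} are not closed; see
\cite[Section~3]{EPW}. The proof in \cite{HPW} gets around this by applying Duhamel's
formula twice along the nonlinear flow obtained for $\nu=\infty$.

We borrow instead an idea from the theory of Feynman--Kac particle systems. There, one
multiplies the empirical measure by the accumulated mean fitness in order to make the
dynamics linear; see Del Moral and Miclo \cite{DM}. Del Moral, Patras and Rubenthaler
\cite{DPR} expand the moments of such unnormalized measures in the inverse population
size, and then pass to the normalized ones. Our proof follows the same plan. Their theorems
concern finitely many particles in discrete time with fitness bounded away from zero, and
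are not used here. Moment equations have also been closed by changing the constraint on the
population size, and thereby the model \cite{Hal}. Finally, our extrapolation in the number
of factors can be read as an elementary, rigorous instance of the replica trick of
statistical physics.

\subsection{Main results}

Put $\gamma(a,b):=\exp\big(\theta(1-e^{-a})(1-e^{-b})\big)$ and
\[
 \Gamma(s,\xi,\eta):=3\gamma(s,s)-2\gamma(s+\xi,s)-2\gamma(s+\eta,s)+\gamma(s+\xi,s+\eta).
\]
The following is \cite[Theorem~1.2]{HPW}, with the stability of the error term spelled out
as a uniform estimate.

\begin{theorem}[Small noise approximation]\label{T}
Let $X$ solve \eqref{sde} with $X(0)=\mathrm{Poi}(\theta)$. For $t,\xi,\eta\ge0$, define
$R_\nu(t,\xi,\eta)$ by
\begin{equation}\label{main}
 \E\big(g_\xi(X(t))g_\eta(X(t))\big)
 =e^{-\theta(2-e^{-\xi}-e^{-\eta})}
  \Big(1+\frac1{\nu\alpha}\int_0^{\alpha t}\Gamma(s,\xi,\eta)\,ds\Big)+R_\nu(t,\xi,\eta).
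\end{equation}
For all $i,j\in\mathbb N_0$, the derivative $\partial_\xi^i\partial_\eta^jR_\nu$ exists and
extends continuously to $(\xi,\eta)\in[0,\infty]^2$. For every $T>0$ there is
$C=C(\theta,T,i,j)$ such that
\begin{equation}\label{bound}
 \big|\partial_\xi^i\partial_\eta^jR_\nu(t,\xi,\eta)\big|\le\frac{C}{(\nu\alpha)^2}
 \qquad\text{for all }\nu>0,\quad \alpha t\le T,\quad \xi,\eta\in[0,\infty].
\end{equation}
On the left of \eqref{main}, derivatives and limits in $\xi,\eta$ may be taken inside the
expectation.
\end{theorem}

Derivatives and limits of \eqref{main} give the moment formulas of
\cite[Corollary~1.3]{HPW}. We record two of them.

\begin{corollary}[Mean load and mutation-free class]\label{C}
In the setting of Theorem~\ref{T}, for fixed $\alpha,\lambda,t$,
\begin{align*}
 \E\big(m_1(X(t))\big)&=\theta+\frac1{2\nu\alpha}\Big(e^{\theta(1-e^{-\alpha t})^2}-1\Big)
   +\mathcal O(\nu^{-2}),\\
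 \E\big(X_0(t)\big)&=e^{-\theta}-\frac{e^{-\theta}}{\nu\alpha}\int_0^{\alpha t}
   \Big(e^{\theta(1-e^{-s})}-e^{\theta(1-e^{-s})^2}\Big)ds+\mathcal O(\nu^{-2}).
\end{align*}
\end{corollary}

\begin{remark}[Overview of the proof]
The drift of \eqref{sde} is nonlinear only through the term $\alpha m_1(X)X_k$. The bounded
weight $D_t=\exp\int_0^t(\lambda-\alpha m_1(X(s)))\,ds$ cancels this term. As a result, the
$n$th moments of $D_tX(t)$ satisfy a closed equation (Step~1), whose expansion is immediate
(Step~2). For $n\ge2$, this shows that $\E\big(D_t^n\,(g_\xi g_\eta)(X(t))\big)$ is a
quadratic polynomial in $n$ up to $\mathcal O(\nu^{-2})$. Since $D_t-1$ is of order
$\nu^{-1/2}$, fourth differences in $n$ are $\mathcal O(\nu^{-2})$. Hence the same
polynomial gives the value at $n=0$ (Step~3). Cauchy's estimates take care of the
derivatives (Step~4).
\end{remark}

\section{Discussion and outlook}\label{S:disc}

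The nonlinear flow used in \cite{HPW} turns generating functions into quotients, whose
denominators can be arbitrarily small. That proof therefore needs the explicit flow and
repeated applications of the generator to these quotients \cite[Section~3]{HPW},
exponential moments of $\sup_{s\le t}m_1(X(s))$ and an extended local martingale problem
\cite[Section~4]{HPW}, and a Duhamel formula for unbounded functions
\cite[Appendix~A]{HPW}.

None of these is needed below, because we never divide by a random quantity. From
stochastic calculus we use It\^o's formula and the Burkholder--Davis--Gundy (BDG)
inequality: if $M$ is a continuous martingale and $p\ge1$, then
$\E(|M_t-M_0|^{2p})\le C_p\,\E(\langle M\rangle_t^p)$, with $C_p$ depending only on $p$
\cite[Chapter~IV, Section~4]{RY}.

The argument has two by-products, both related to questions raised in
\cite[Section~2.2]{HPW}. They are verified in Section~\ref{S:calc} and play no role in the
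proof of Theorem~\ref{T}.

\begin{remark}[Higher orders]\label{R:high}
For every $p\in\mathbb N$ and fixed $\alpha,\lambda,t$, the left side of \eqref{main} equals
a polynomial in $1/\nu$ up to an error $\mathcal O(\nu^{-p})$.
\end{remark}

\begin{remark}[Large $\theta$ and long times]\label{R:large}
Let $\psi:=\nu\alpha e^{-\theta}$. There is an absolute constant $C$ with
$|R_\nu(t,\xi,\eta)|\le C(\alpha t/\psi)^2$ whenever $\alpha t\le\psi$. This bound does not
cover derivatives, so it does not settle Assumption~(A) of \cite{HPW}.
\end{remark}

\section{Foundations}

\subsection{Notation and a moment bound}

The process $X(\cdot/\alpha)$ solves \eqref{sde} with parameters $(1,\theta,\nu\alpha)$.
From now on we work with this process, call it $X$, and put $\eps:=1/(\nu\alpha)$. Thus
\begin{equation}\label{sde1}
\begin{aligned}
 dX_k&=\big((m_1(X)-k-\theta)X_k+\theta X_{k-1}\big)\,dt+dN_k,\\
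 d\langle N_k,N_\ell\rangle&=\eps X_k(\delta_{k\ell}-X_\ell)\,dt,
\end{aligned}
\end{equation}
with continuous martingales $N_k$. Define
\[
 F_t(z):=\sum_{k\ge0}X_k(t)z^k,\qquad H_t(z):=e^{\theta(1-z)}F_t(z),\qquad
 K(z,w):=e^{\theta(1-z)(1-w)}.
\]
Note that $H_t(1)=1$, and that $H_0\equiv1$ because $X(0)=\mathrm{Poi}(\theta)$.

The first lemma is a variant of \cite[Lemma~4.5]{PSW}. We need it only to leave the unit
disc, which is how we differentiate at $\xi=0$.

\begin{lemma}\label{L:mom}
For $r,p\ge1$ and all $\eps>0$, we have
$\E\big(F_t(r)^p\big)\le\exp\big(\theta(r^p-1)(1+t)\big)$.
\end{lemma}

\begin{proof}
By Jensen's inequality $F_t(r)^p\le F_t(r^p)$, so we may take $p=1$. For $L\in\mathbb N$, let
$\varphi(k):=r^{k\wedge L}$ and $\Phi:=\sum_k\varphi(k)X_k=r^L+\sum_{k<L}(r^k-r^L)X_k$.
By \eqref{sde1}, this bounded process is a martingale plus the time integral of
\[
 -\frac12\sum_{j,k}(j-k)\big(\varphi(j)-\varphi(k)\big)X_jX_k
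 +\theta\sum_k\big(\varphi(k+1)-\varphi(k)\big)X_k .
\]
The first term is nonpositive since $\varphi$ is nondecreasing, and the second is at most
$\theta(r-1)\Phi$. As $\Phi_0\le e^{\theta(r-1)}$, Gronwall's inequality gives
$\E(\Phi_t)\le e^{\theta(r-1)(1+t)}$. Let $L\to\infty$ and use monotone convergence.
\end{proof}

\subsection{A family of bounded martingales}

Since $m_1\ge0$, the weight
\[
 D_t:=\exp\Big(\int_0^t\big(\theta-m_1(X(s))\big)\,ds\Big)
 \qquad\text{satisfies}\qquad 0<D_t\le e^{\theta t}.
\]

\begin{lemma}\label{L:mart}
Fix $t\ge0$. For $z\in[0,1]$ and $s\in[0,t]$, put $z_s:=ze^{s-t}$ and $M^z_s:=D_sH_s(z_s)$.
Then $M^z$ is a bounded continuous martingale with $M_0^z=1$, and for $z,w\in[0,1]$,
\begin{equation}\label{bracket}
 d\langle M^z,M^w\rangle_s
 =\eps D_s^2\big(K(z_s,w_s)H_s(z_sw_s)-H_s(z_s)H_s(w_s)\big)\,ds.
\end{equation}
Moreover, for $p\in\mathbb N$,
\begin{equation}\label{conc}
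 \E\big((1-D_t)^{2p}\big)\le C_p\big(\eps t\,e^{2\theta(1+t)}\big)^p.
\end{equation}
\end{lemma}

\begin{proof}
The functions $f_k(s):=e^{\theta(1-z_s)}z_s^k$ satisfy $0\le f_k\le e^\theta$ and
$f_k'=kf_k-\theta f_{k+1}$. So $M^z=\sum_kDf_kX_k$ is bounded by $e^{\theta(1+t)}$. It is
continuous because $\sum_kX_k=1$ converges uniformly on $[0,t]$ by Dini's theorem.
The product rule and \eqref{sde1} give
\[
 d(Df_kX_k)=\theta D\,(f_kX_{k-1}-f_{k+1}X_k)\,ds+Df_k\,dN_k.
\]
Sum over $k\le L$. The drift telescopes to $-\theta Df_{L+1}X_L$, which tends to $0$
boundedly as $L\to\infty$. The sum of the stochastic integrals converges in mean square,
since the terms with $L<k\le L'$ together have quadratic variation at most
$\eps e^{2\theta(1+t)}\int_0^t\sum_{k>L}X_k\,ds$, which also tends to $0$ boundedly.
Hence $M^z=1+\sum_k\int_0^\cdot Df_k\,dN_k$ is a martingale, and by \eqref{sde1},
\[
 d\langle M^z,M^w\rangle_s
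 =\eps D_s^2\,e^{\theta(2-z_s-w_s)}\big(F_s(z_sw_s)-F_s(z_s)F_s(w_s)\big)\,ds.
\]
This is \eqref{bracket}, as $2-z-w=(1-z)(1-w)+(1-zw)$. It also shows that
$\langle M^1\rangle_t\le\eps te^{2\theta(1+t)}$. Since $M^1_t=D_t$, the BDG inequality
yields \eqref{conc}.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{T}}

For $n\ge2$ and $\bz=(z_1,\dots,z_n)\in\mathbb C^n$, put
\[
 u_t(\bz):=\E\Big(D_t^n\prod_{i=1}^nH_t(z_i)\Big).
\]
We write $\mathcal O(\eps^p)$ for a quantity whose modulus is at most $C\eps^p$ for all
$\eps>0$. Here $C$ may depend on $\theta$, $n$, $p$, and on upper bounds for $t$ and for the
moduli of the complex arguments. If $r\ge1$ and all $|z_i|\le r$, the random variable above
is dominated by $e^{n\theta(t+1+r)}F_t(r)^n$. By Lemma~\ref{L:mom}, $u_t$ is therefore an
entire function, and $u_t=\mathcal O(1)$.

\medskip\noindent
\textbf{Step 1: A closed equation.}
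Let $\bz^{ij}$ arise from $\bz$ by replacing the entries $(z_i,z_j)$ with $(z_iz_j,1)$. Then
\begin{equation}\label{closed}
 u_t(\bz)=1+\eps\int_0^t(Bu_s)(e^{s-t}\bz)\,ds,\qquad
 (Bf)(\bz):=\sum_{i<j}\big(K(z_i,z_j)f(\bz^{ij})-f(\bz)\big).
\end{equation}

\noindent\emph{Proof:}
For $\bz\in[0,1]^n$, It\^o's formula for a product of bounded martingales gives
\[
 u_t(\bz)=\E\Big(\prod_{i=1}^nM_t^{z_i}\Big)
 =1+\sum_{i<j}\E\Big(\int_0^t\prod_{\ell\ne i,j}M_s^{z_\ell}\;
   d\langle M^{z_i},M^{z_j}\rangle_s\Big).
\]
Inserting \eqref{bracket} and using $H_s(1)=1$, we obtain \eqref{closed} on $[0,1]^n$. Since
$u_s$ is entire and locally bounded uniformly in $s\le t$, both sides of \eqref{closed} are
entire. By the identity theorem they agree on $\mathbb C^n$.

\medskip\noindent
\textbf{Step 2: Expansion of the weighted moments.}
We have
\begin{equation}\label{weighted}
 u_t(\bz)=1+\eps\sum_{i<j}c(z_i,z_j)+\mathcal O(\eps^2),\qquad
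 c(z,w):=\int_0^t\big(K(e^{-s}z,e^{-s}w)-1\big)\,ds.
\end{equation}

\noindent\emph{Proof:}
The maps $\bz\mapsto\bz^{ij}$ send bounded sets to bounded sets, so $B$ preserves bounds of
the form $\mathcal O(\eps^p)$. From $u=\mathcal O(1)$ and \eqref{closed} we get
$u=1+\mathcal O(\eps)$. Inserting this into the right side of \eqref{closed}, and
substituting $s\mapsto t-s$, gives \eqref{weighted}.

\medskip\noindent
\textbf{Step 3: Removing the weight.}
For $z,w\in\mathbb C$,
\begin{equation}\label{unweighted}
 \E\big(H_t(z)H_t(w)\big)
 =1+\eps\big(c(z,w)-2c(z,1)-2c(w,1)+3c(1,1)\big)+\mathcal O(\eps^2).
\end{equation}

\noindent\emph{Proof:}
For $n\ge0$, let $a_n:=\E\big(D_t^nH_t(z)H_t(w)\big)$ and $b_n:=a_n-q(n)$, where
\[
 q(n):=1+\eps\Big(c(z,w)+(n-2)\big(c(z,1)+c(w,1)\big)+\tfrac12(n-2)(n-3)\,c(1,1)\Big).
\]
The claim is that $b_0=\mathcal O(\eps^2)$. For $n\ge2$ we have $a_n=u_t(z,w,1,\dots,1)$ with
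$n-2$ ones, so $b_2,\dots,b_5$ are $\mathcal O(\eps^2)$ by \eqref{weighted}. Fourth
differences of the quadratic polynomial $q$ vanish, and therefore
\begin{equation}\label{diff}
 b_n-4b_{n+1}+6b_{n+2}-4b_{n+3}+b_{n+4}=\E\big(D_t^n(1-D_t)^4H_t(z)H_t(w)\big).
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{conc} and Lemma~\ref{L:mom}, the right side has
modulus at most
\[
 e^{n\theta t}\,\E\big((1-D_t)^8\big)^{1/2}\,\E\big(|H_t(z)H_t(w)|^2\big)^{1/2}
 =\mathcal O(\eps^2).
\]
Taking $n=1$ in \eqref{diff} gives $b_1=\mathcal O(\eps^2)$, and then $n=0$ gives
$b_0=\mathcal O(\eps^2)$.

\medskip\noindent
\textbf{Step 4: Derivatives and limits.}
Put $z=e^{-\xi}$ and $w=e^{-\eta}$, so that $K(e^{-s}z,e^{-s}w)=\gamma(s+\xi,s+\eta)$.
Since $1-2-2+3=0$, the coefficient of $\eps$ in \eqref{unweighted} is
$\int_0^t\Gamma(s,\xi,\eta)\,ds$. On the present time scale, the remainder in \eqref{main}
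is thus
\[
 \rho(z,w):=e^{-\theta(2-z-w)}\,b_0=\E\big(F_t(z)F_t(w)\big)-e^{-\theta(2-z-w)}q(0).
\]
The function $\rho$ is entire by Lemma~\ref{L:mom}, and it is $\mathcal O(\eps^2)$ on
$\{|z|,|w|\le2\}$ by Step~3. By Cauchy's estimates, each of its partial derivatives is
$\mathcal O(\eps^2)$ on $[0,1]^2$. Now $\partial_\xi=-z\partial_z$ and
$\partial_\eta=-w\partial_w$, while $\xi=\infty$ and $\eta=\infty$ correspond to $z=0$ and
$w=0$. This proves the continuous extension and \eqref{bound}.

Finally, Cauchy's estimates bound each partial derivative of $F_t(z)F_t(w)$ on $[0,1]^2$ by
a constant times the integrable variable $F_t(2)^2$. By dominated convergence, derivatives
and limits commute with the expectation. \qed

\subsection{Proof of Corollary~\ref{C}}

Take $\eta=0$ in \eqref{main}, and note that $\Gamma(s,\xi,0)=\gamma(s,s)-\gamma(s+\xi,s)$.
For the first formula, apply $-\partial_\xi$ at $\xi=0$, using $\Gamma(s,0,0)=0$ and
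$-\partial_\xi\Gamma(s,0,0)=\frac12\frac{d}{ds}\gamma(s,s)$. For the second, let
$\xi\to\infty$. \qed

\subsection{Calculations for Section~\ref{S:disc}}\label{S:calc}

\emph{Remark~\ref{R:high}.}
Iterating \eqref{closed} shows that each $a_n$ with $n\ge2$ is a polynomial in $\eps$ up to
$\mathcal O(\eps^p)$. The differences of order $2p$ of the sequence $(a_n)$ equal
$\E\big(D_t^n(1-D_t)^{2p}H_t(z)H_t(w)\big)$, which is $\mathcal O(\eps^p)$ as in Step~3.
Hence $a_1$, and then $a_0$, is also a polynomial in $\eps$ up to $\mathcal O(\eps^p)$.

\medskip\noindent
\emph{Remark~\ref{R:large}.}
After the time change, $\alpha t/\psi$ becomes $\delta:=\eps te^\theta\le1$. Let
$z,w\in[0,1]$ and $2\le n\le5$, and let $C$ denote absolute constants. On bounded functions
on $[0,1]^n$, the operator $B$ has norm at most $20e^\theta$. So \eqref{closed} and
Gronwall's inequality give $u_s\le e^{20}$ on $[0,1]^n$ for $s\le t$, and the proof of
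Step~2 yields $|b_n|\le C\delta^2$. Adding \eqref{diff} for $n=0$ to four times
\eqref{diff} for $n=1$ eliminates $b_1$, whence
\[
 \big|b_0-\E\big((1+4D_t)(1-D_t)^4H_t(z)H_t(w)\big)\big|\le C\delta^2.
\]
For $z=w=1$ we have $b_0=0$, so $\E\big((1+4D_t)(1-D_t)^4\big)\le C\delta^2$. For general
$z,w\in[0,1]$, multiply the display by $e^{-\theta(2-z-w)}\le1$ and use
$0\le F_t(z)F_t(w)\le1$. This gives $|\rho(z,w)|\le2C\delta^2$.

\end{document}
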